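# A short algebraic proof of Shan's crystal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan proved that the simple modules in category $\mathcal O$ of the cyclotomic rational Cherednik algebras form the crystal of a Fock space. We prove this by linear algebra on Dunkl–Opdam weight spaces. The proof does not use biadjointness, the compatibility of restriction with the KZ functor, the theory of $\mathfrak{sl}_2$-categorifications, or canonical bases. It also gives Losev's refinement that the isomorphism is $\lambda\mapsto L(\lambda)$.

## 1. Introduction

### The theorem

Fix integers $l\ge1$, $e\ge2$ and $s_1,\dots,s_l$. A box $u$ in component $p$ of an $l$-partition has content $\operatorname{ct}(u)=\text{column}-\text{row}+s_p$. It is an *$i$-box* if $\operatorname{ct}(u)\equiv i\pmod e$. The Fock space $\mathcal F$ has the $l$-partitions as a basis. The generators $e_i$ and $f_i$ of $\widehat{\mathfrak{sl}}_e$ respectively remove and add an $i$-box in all possible ways, and
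$$\operatorname{wt}\lambda=\sum_p\Lambda_{s_p}-\sum_{u\in\lambda}\alpha_{\operatorname{ct}(u)}.$$

The crystal of $\mathcal F$ is described as follows ([JMMO]; see [GJ, Ch. 6]). List the addable and removable $i$-boxes of $\lambda$ by increasing content, breaking ties by decreasing $p$. This gives the *$i$-word* of $\lambda$, in the letters $A$ and $R$. Cancel factors $RA$ repeatedly, until $A^{\varphi_i(\lambda)}R^{\varepsilon_i(\lambda)}$ remains. Then $\tilde e_i$ removes the leftmost surviving $R$-box, and $\tilde f_i$ adds the rightmost surviving $A$-box. The result is $0$ if there is no such box.

(Some authors break ties differently or change the $s_p$ modulo $e$. These conventions give isomorphic crystals, by the uniqueness of crystal bases [Ka].)

Let $\mathcal O_n$ be category $\mathcal O$ for the rational Cherednik algebra of $G(l,1,n)$ with the parameters of [Sh]:
$$h=-1/e,\qquad h_p=(s_{p+1}-s_p)/e-1/l.$$
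The category $\mathcal O=\bigoplus_n\mathcal O_n$ has simple objects $L(\lambda)$ and carries $i$-restriction and $i$-induction functors $E_i,F_i$, recalled in §2.

**Theorem.** *For all $\lambda$ and $i$, with the convention $L(0)=0$,*
$$\operatorname{head}E_iL(\lambda)\cong L(\tilde e_i\lambda),\qquad \operatorname{soc}F_iL(\lambda)\cong L(\tilde f_i\lambda).$$
*The class $[L(\lambda)]$ has weight $\operatorname{wt}\lambda$. The largest $k$ with $E_i^kL(\lambda)\ne0$ is $\varepsilon_i(\lambda)$, and the largest $k$ with $F_i^kL(\lambda)\neq0$ is $\varphi_i(\lambda)$.*

*In particular, $\operatorname{head}E_i$ and $\operatorname{soc}F_i$ make the set of simple objects of $\mathcal O$ a crystal, isomorphic to the crystal of $\mathcal F$.*

### Earlier proofs

The last sentence is the main theorem of Shan [Sh, Thm. 6.3]. She proves that the KZ functor commutes with restriction and induction, and that the latter two functors are biadjoint. She then lifts the affine Hecke algebra action to $\mathcal O$ through the double centralizer theorem, and uses the classification of blocks of cyclotomic Hecke algebras. The theory of Chuang and Rouquier [CR] shows that the simple modules form a perfect basis. Finally, the theorem of Berenstein and Kazhdan [BK] compares it with a perfect basis carrying the Fock crystal.

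Gordon and Martino [GM] independently constructed the categorical action, using the monodromy of partial KZ functors. Losev gave another proof of biadjointness [L1]. In [L2] he obtained the explicit formulas above from Shan's categorical action, [CR], and an Ext-vanishing argument. Every proof that I know first constructs a categorical action and then applies [CR].

### What is new

The theorem is known; the proof is new. It has three steps.

1. Restriction of a simple module can be read off from its components of large degree (§3). One commutation relation then shows that, if $E_i^mL\ne0$, the Euler element has a Jordan block of size at least $m$ on $E_iL$ (§4).
2. This gives at least $m$ copies of one composition factor of $E_iL$. For the largest such $m$, an identity in $U(\mathfrak{sl}_2)$ allows at most $m$. Equality forces the head to be simple (§5).
3. Unitriangularity identifies the crystal (§6).

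We quote only the basic properties of $\mathcal O$, of the Bezrukavnikov–Etingof functors, and of the Dunkl–Opdam elements. They are stated in §2, and all predate [Sh]. No result of [Sh], [CR], [BK], [L1] or [L2] is used. The KZ functor appears only in §7, to check that our definition of $E_i,F_i$ agrees with Shan's.

Several ideas have precedents. Dunkl–Opdam weights were used to study $\mathcal O$ by Griffeth [Gr] and by Webster [We], who realized the KZ functor by weight spaces. The link between $\varepsilon_i$ and Jordan blocks is familiar for Hecke algebras from work of Grojnowski, Vazirani and Kleshchev (see [Kl, Ch. 5]). There it is a consequence of the branching rules, whereas here it is the starting point. The comparison in §6 is an $\mathfrak{sl}_2$ version of [DVV, Prop. 1.10].

## 2. Background

### The algebra

Put $\zeta=\exp(2\pi\sqrt{-1}/l)$, $q=\exp(2\pi\sqrt{-1}/e)$ and $c=1/e$. Define a function $g$ on the group $\mu_l$ of $l$-th roots of unity by
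$$g(\zeta^{p-1})=lcs_p-(p-1)\qquad(1\le p\le l).$$

The group $W_n=\mu_l\wr S_n$ acts on $\mathbb C^n$, which has basis $y_j$ and coordinates $x_j$. Let $t_j\in W_n$ multiply $y_j$ by $\zeta$. For $\omega\in\mu_l$, let $r_{jk}^\omega$ be the reflection in the hyperplane $x_j=\omega x_k$. Put $\sigma_{jk}=\sum_\omega r_{jk}^\omega$ and $r_j=(j\ \ j{+}1)$.

The Cherednik algebra $H_n$ is the quotient of $\mathbb C\langle x,y\rangle\rtimes W_n$ by $[x_j,x_k]=[y_j,y_k]=0$ and
$$[y_j,x_k]=c\sum_\omega\omega^{-1}r_{jk}^\omega\quad(j\ne k),\qquad
[y_j,x_j]=1-c\sum_{k\ne j}\sigma_{jk}+g(t_j)-g(\zeta^{-1}t_j).$$
These are Shan's parameters, since $c=-h$ and $g(\zeta^p)-g(\zeta^{p-1})=lh_p$ for $1\le p<l$.

The *Dunkl–Opdam elements* [DO]
$$z_j=x_jy_j-c\sum_{k<j}\sigma_{jk}+g(t_j)$$
commute with each other and with the $t_k$. Clearly $wz_j\in z_{w(j)}w+\mathbb CW_n$ for $w\in W_n$. The Euler element $\mathrm{eu}=\sum_j z_j$ commutes with $W_n$ and satisfies $[\mathrm{eu},x_j]=x_j$ and $[\mathrm{eu},y_j]=-y_j$.

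The following standard relations are direct consequences of the presentation (see [Gr, §4] or [We, §2], up to notation). First,
$$r_jz_j=z_{j+1}r_j+c\sum_{k=0}^{l-1}(t_jt_{j+1}^{-1})^k,\qquad r_jz_k=z_kr_j\quad(k\ne j,j+1).\tag{1}$$
Next, put $\Phi=r_1\cdots r_{n-1}x_n$ and $\Psi=y_nr_{n-1}\cdots r_1$. Then
$$\Phi\cdot(z_j,t_j)=(z_{j+1},t_{j+1})\cdot\Phi\quad(j<n),\qquad \Phi\cdot(z_n+1,\zeta^{-1}t_n)=(z_1,t_1)\cdot\Phi,$$
and $\Psi$ intertwines the same elements in the opposite direction. Also
$$\Phi\Psi=z_1-g(t_1),\qquad \Psi\Phi=z_n+1-g(\zeta^{-1}t_n).$$

### Category $\mathcal O$

For a box $u$ in component $p$, put $z(u)=lc\operatorname{ct}(u)-(p-1)$. Put $z(\lambda)=\sum_{u\in\lambda}z(u)$. The order on $i$-boxes in §1 is the order of increasing $z(u)$.

Label the irreducible $W_n$-modules by $l$-partitions so that component $p$ corresponds to $t_j=\zeta^{p-1}$ and a single row to the sign representation. By the Jucys–Murphy description [Gr, Thm. 3.1], the module $\lambda$ has a basis indexed by standard tableaux. If $j$ occupies the box $u$ in component $p$, then $t_j$ acts on the corresponding vector by $\zeta^{p-1}$, and $z_j-x_jy_j$ acts by $z(u)$.

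The category $\mathcal O_n$ consists of the finitely generated $H_n$-modules on which the $y_j$ act locally nilpotently. We use these facts from [GGOR, §§2–3]. Every object has finite length, is finitely generated over $\mathbb C[x]$, and is a direct sum of finite-dimensional generalized eigenspaces of $\mathrm{eu}$. The simple objects are the heads $L(\lambda)$ of the standard modules $\Delta(\lambda)=\mathbb C[x]\otimes\lambda$, in which the $y_j$ kill $1\otimes\lambda$.

The element $\mathrm{eu}$ acts by $z(\lambda)+d$ in degree $d$ of $\Delta(\lambda)$. Hence its eigenvalues on objects of $\mathcal O$ are real, and
$$[L(\lambda)]\in[\Delta(\lambda)]+\sum_{|\mu|=|\lambda|,\ z(\mu)>z(\lambda)}\mathbb Z\,[\Delta(\mu)].\tag{2}$$

Let $\eta$ be the nilpotent part of $\mathrm{eu}$. It commutes with $H_n$ and with all module maps, and **it vanishes on simple modules**. If $N_j$ denotes the nilpotent part of $z_j$, then $\eta=N_1+\dots+N_n$.

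### Weights

A *pair* is an element $\alpha=(a,\tau)$ of $\mathbb C\times\mu_l$. We call it *large* if $\operatorname{Re}a$ is large. Its *residue* is $\tau\exp(2\pi\sqrt{-1}a/l)$. Two pairs have the same residue exactly when they lie in one orbit of the shift $\alpha\mapsto\alpha^+=(a+1,\zeta^{-1}\tau)$.

For a sequence $\gamma$ of $n$ pairs and $M\in\mathcal O_n$, let $M_\gamma$ be the generalized eigenspace on which each $(z_j,t_j)$ has eigenvalue $\gamma_j$. The relations above give two rules.

**Swap.** We have $r_jM_\gamma\subset M_\gamma+M_{r_j\gamma}$. Let $\gamma_j=(a,\tau)$ and $\gamma_{j+1}=(a',\tau')$. Unless $\tau=\tau'$ and $a-a'=\pm lc$, there is an isomorphism $M_\gamma\to M_{r_j\gamma}$ that exchanges $z_j,z_{j+1}$ and commutes with the other $z_k$.

Indeed, if $\tau\ne\tau'$, then $r_j$ is such an isomorphism. If $\tau=\tau'$, then $r_j$ commutes with symmetric polynomials in $z_j,z_{j+1}$, which gives the inclusion. The isomorphism is then $r_j(z_j-z_{j+1})-lc$, whose square is $(lc)^2-(z_j-z_{j+1})^2$.

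**Rotation.** For $\gamma$ of length $n-1$, the operators $\Phi$ and $\Psi$ map $M_{(\gamma,\alpha)}$ and $M_{(\alpha^+,\gamma)}$ to each other. They are bijective if $\alpha$ is large.

Since $W_n,\Phi,\Psi$ generate $H_n$, the sum of the $M_\gamma$ with a given multiset $\rho$ of residues is a submodule. Thus $\mathcal O=\bigoplus_\rho\mathcal O_\rho$. The pair $(z(u),\zeta^{p-1})$ has residue $q^{\operatorname{ct}(u)}$, so $\Delta(\lambda)$ lies in $\mathcal O_\rho$ for $\rho=\{q^{\operatorname{ct}(u)}\}_{u\in\lambda}$.

### Restriction and induction

Let $E:\mathcal O_n\to\mathcal O_{n-1}$ and $F:\mathcal O_{n-1}\to\mathcal O_n$ be the Bezrukavnikov–Etingof functors at the point $(0,\dots,0,1)$. They are exact, and $E$ is left adjoint to $F$. On classes of standard modules they act as restriction and induction for $W_{n-1}\subset W_n$ [BE, Prop. 3.9, Thm. 3.10, Prop. 3.14].

Define $E_i$ as the sum of the components $\mathcal O_{\rho\sqcup\{q^i\}}\to\mathcal O_\rho$ of $E$. Define $F_i$ as the sum of the components of $F$ in the opposite direction. These functors are exact, and $E_i$ is left adjoint to $F_i$. Identify $\mathbb C\otimes K_0(\mathcal O)$ with $\mathcal F$ by $[\Delta(\lambda)]=\lambda$. By the branching rule for $W_n$, the functors $E_i,F_i$ induce $e_i,f_i$.

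We also need the construction of $E$ [BE, Thm. 3.2 and §3.5]. It identifies the completion of $M$ at $(0,\dots,0,1)$ with that of $EM\otimes\mathbb C[x_n]$. Put $\mathfrak m=(x_1,\dots,x_{n-1})$. Setting $x_n=1$ gives a map $\pi$ from $M$ to the $\mathfrak m$-adic completion of $EM$. This map commutes with $W_{n-1}$ and $x_1,\dots,x_{n-1}$, and induces isomorphisms
$$M/\bigl(\mathfrak m^kM+(x_n-1)M\bigr)\ \cong\ EM/\mathfrak m^kEM.\tag{3}$$
For $j<n$, the formula of [BE, Thm. 3.2] reads
$$\pi(y_jv)=y_j\pi(v)+c\sum_\omega(x_j-\omega)^{-1}\pi(r_{jn}^\omega v-v).$$
Consequently
$$\pi(z_jv)=z_j\pi(v)+c\sum_\omega\frac{x_j}{x_j-\omega}\,\pi(r_{jn}^\omega v-v)\qquad(j<n).\tag{4}$$

## 3. Restriction in large degree

**Lemma 1.** *Let $L\in\mathcal O_n$ be simple, and suppose $(E_iL)_\gamma\ne0$. For every sufficiently large pair $\alpha$ of residue $q^i$, there is an isomorphism of $\mathbb C[z_1,\dots,z_{n-1}]$-modules*
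$$L_{(\gamma,\alpha)}\cong(E_iL)_\gamma.$$
*Under it, $-N_n$ corresponds to the endomorphism $\eta$ of $E_iL$.*

*Proof.* The last assertion follows from the first, because $N_1+\dots+N_{n-1}=-N_n$ on $L$.

Write $L=L(\lambda)=\bigoplus_d L_d$. Let $(L_d)_\gamma$ be the generalized $\gamma$-eigenspace of $(z_j,t_j)_{j<n}$ in $L_d$. On it $z_n$ has the single eigenvalue $d+a_0$. Here $a_0=z(\lambda)-|\gamma|$, where $|\gamma|$ is the sum of the first entries of $\gamma$.

It suffices to show that $(L_d)_\gamma\cong(EL)_\gamma$ for $d\gg0$. Indeed, comparing multisets of residues gives $(EL)_\gamma=(E_iL)_\gamma$ and $(L_d)_\gamma=L_{(\gamma,\alpha)}$, where $\alpha$ has residue $q^i$ and first entry $d+a_0$.

*Step 1: only monomials near the coordinate axes matter.* Put $I_j=(x_{j'}:j'\ne j)$ and $J=\bigcap_jI_j^k$. Then $J_d$ is spanned by the monomials $x^b$ of degree $d$ with all $b_j\le d-k$. The defining relations give, in $\Delta(\lambda)$,
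$$z_j(x^b\otimes v)=x^b\otimes(b_j+g(t_j))v-c\sum_{j'<j}\sigma_{jj'}(x^b\otimes v)-c\sum_{j'\ne j}\sum_\omega x_j\frac{x^b-r_{jj'}^\omega x^b}{x_j-\omega x_{j'}}\otimes r_{jj'}^\omega v.$$
In each term of the last sum, the exponents lie on the segment from $b$ to $(j\ j')b$, and the coefficients have modulus at most $1$. So the $z_j$ preserve $J_d\otimes\lambda$.

Filter this space by $\sum b_j^2$. Interior points of the segments disappear in the associated graded space. There $z_n$ is $\operatorname{diag}(b_n)$ plus a matrix whose absolute column sums are bounded by a constant $C$ independent of $d$ and $k$. By Gershgorin's theorem, its eigenvalues have real part at most $d-k+C$.

Fix $k>C-a_0$. Then $d+a_0$ is not an eigenvalue of $z_n$ on $(JL)_d$. Take $k$ also so large that $(\mathfrak m^kEL)_\gamma=0$. Setting
$$Q=(L/JL)_d,\qquad V=EL/\mathfrak m^kEL,$$
we are reduced to proving $Q_\gamma\cong V_\gamma$ for $d\gg0$.

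*Step 2: for $d\gg0$, the map $v\mapsto\bigl(\pi((j\ n)v)\bigr)_{j=1}^n$ is a bijection $Q\to V^n$.* Here $(n\ n)=1$. The axes meet only at the origin, so $L/JL\to\bigoplus_jL/I_j^kL$ has finite-dimensional kernel and cokernel. The transposition $(j\ n)$ identifies the $j$-th summand with $L/\mathfrak m^kL$. This is a finitely generated graded $\mathbb C[x_n]$-module, so each component of large degree maps bijectively onto its quotient by $x_n-1$. That quotient is $V$, by (3).

Every element of $W_n$ has the form $w'(t_1\cdots t_n)^m(j\ n)$ with $w'\in W_{n-1}$. The central element $t_1\cdots t_n$ acts on $L_d$ by a scalar depending only on $d\bmod l$. Thus $W_n$ acts on $V^n$ by matrices over $\mathbb CW_{n-1}$ that depend only on $d\bmod l$.

*Step 3: only the last axis matters.* Let $V^a$ be the generalized $a$-eigenspace of $\mathrm{eu}$ in $V$, and define $V^{\ge a}$ and $V^{>a}$ accordingly. Let $Q^{\ge a}$ and $Q^{>a}$ correspond to $(V^{\ge a})^n$ and $(V^{>a})^n$. They are $W_n$-stable. Since $x_j$ raises Euler eigenvalues, (4) gives
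$$\pi(z_jv)\equiv z_j\pi(v)\pmod{V^{>a}}\qquad(v\in Q^{\ge a},\ j<n).\tag{5}$$
So $\pi(z_jQ^{\ge a})\subset V^{\ge a}$ for $j<n$. The same holds for $j=n$, because $\sum z_j$ is a scalar on $Q$. Since $wz_j\in z_{w(j)}w+\mathbb CW_n$, it follows that all the $z_j$ preserve $Q^{\ge a}$.

By (5), the last coordinate gives an exact sequence
$$0\to K^a\to Q^{\ge a}/Q^{>a}\xrightarrow{\ \pi\ }V^a\to0,\qquad K^a\cong(V^a)^{n-1},$$
compatible with $z_j,t_j$ for $j<n$. In particular $z_n$ preserves $K^a$.

For $j<n$, write $(j\ n)z_n=z_j(j\ n)+\xi_j$ with $\xi_j\in\mathbb CW_n$. If $v\in K^a$ has coordinates $v_j$, then by (5) the $j$-th coordinate of $z_nv$ is $z_jv_j+\pi(\xi_jv)$. Hence the matrix of $z_n$ on $K^a$ depends only on $d\bmod l$.

Only finitely many $a$ occur. So for $d\gg0$ none of these matrices has the eigenvalue $d+a_0$, and all $(K^a)_\gamma$ vanish. Also $(V^a)_\gamma=0$ unless $a=|\gamma|$. Taking generalized eigenspaces is exact, so $Q_\gamma\cong V_\gamma$. ∎

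## 4. A Jordan block bound

**Proposition 2.** *If $L$ is simple and $\eta^\nu=0$ on $E_iL$, then $E_i^{\nu+1}L=0$.*

*Proof.* We induct on $\nu$, the case $\nu=0$ being trivial. Let $L\in\mathcal O_n$, let $\nu\ge1$, and let $L'$ be a composition factor of $E_iL$. By induction and exactness, it suffices to prove that $\eta^{\nu-1}=0$ on each nonzero $(E_iL')_\gamma$.

Apply Lemma 1 twice. It gives a large pair $\beta$, and then a larger pair $\alpha$, both of residue $q^i$, with
$$L'_{(\gamma,\beta)}\cong(E_iL')_\gamma,\qquad L_{(\gamma,\beta,\alpha)}\cong(E_iL)_{(\gamma,\beta)}.\tag{6}$$
The operators $\eta$ on the right correspond to $-N_{n-1}$ and $-N_n$ respectively. In particular $N_n^\nu=0$ on $L_{(\gamma,\beta,\alpha)}$.

We now slide $\alpha$ down to $\beta$. Let $\delta$ be any of $\beta,\beta^+,\beta^{++},\dots$. One rotation and $n-1$ swaps give isomorphisms
$$L_{(\gamma,\beta,\delta)}\cong L_{(\delta^+,\gamma,\beta)}\cong L_{(\gamma,\delta^+,\beta)}\cong L_{(\gamma,\beta,\delta^+)}.$$
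The rotation and the swaps past $\gamma$ are allowed because $\beta$ is large. For the last swap, suppose that $\delta^+$ and $\beta$ have equal second entries. Their first entries then differ by a multiple of $l$, which cannot be $\pm lc$ since $e\ge2$.

The composite commutes with every $N_j$. Hence
$$L_{(\gamma,\beta,\alpha)}\cong U:=L_{(\gamma,\beta,\beta)}$$
compatibly with all the $N_j$.

On $U$ we have $N_n^\nu=0$. Swapping the last two pairs gives $N_{n-1}^\nu=0$ as well. The space $U$ is stable under $r=r_{n-1}$, and on it (1) reads $rN_{n-1}=N_nr+lc$. Therefore
$$0=rN_{n-1}^\nu-N_n^\nu r=lc\sum_{k=0}^{\nu-1}N_{n-1}^{\nu-1-k}N_n^k\quad\text{on }U.$$
Sliding back and using (6), we get
$$\sum_{k=0}^{\nu-1}N_{n-1}^{\nu-1-k}(-\eta)^k=0\quad\text{on }(E_iL)_{(\gamma,\beta)}.$$
This identity passes to the subquotient $L'_{(\gamma,\beta)}$, where $\eta=0$. So $N_{n-1}^{\nu-1}=0$ there. By (6), $\eta^{\nu-1}=0$ on $(E_iL')_\gamma$. ∎

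## 5. Simple heads and socles

Fix $i$ from now on. Since $e\ge2$, adding or removing an $i$-box changes only the corresponding letter of the $i$-word. So, under $e_i$ and $f_i$, the space $\mathcal F$ is a direct sum of tensor powers of the $\mathfrak{sl}_2$-module $\mathbb CA\oplus\mathbb CR$, where $e_iR=A$ and $f_iA=R$. In particular, $f_i^{(k)}=f_i^k/k!$ preserves the lattice $K_0(\mathcal O)$.

For a simple module $L$, let $\varepsilon(L)$ and $\varphi(L)$ be the largest $k$ with $E_i^kL\ne0$ and $F_i^kL\neq0$ respectively. By exactness, these can be computed by applying $e_i$ and $f_i$ to $[L]$. The class $[L(\lambda)]$ has weight $\operatorname{wt}\lambda$, because it involves only $l$-partitions with the same multiset of residues as $\lambda$. As for any weight vector in a finite-dimensional $\mathfrak{sl}_2$-module,
$$[e_i,f_i]\,[L]=(\varphi(L)-\varepsilon(L))\,[L].\tag{7}$$

**Proposition 3.** *Let $L$ be simple with $\varepsilon(L)=m>0$. Then $\tilde EL:=\operatorname{head}E_iL$ is simple, $\varepsilon(\tilde EL)=m-1$, and*
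$$e_i[L]\in m[\tilde EL]+\ker e_i^{m-1}.\tag{8}$$
*The map $\tilde E$ is injective on isomorphism classes of such $L$. If $L'$ is simple and $F_iL'\ne0$, then $\operatorname{soc}F_iL'$ is the unique simple $L$ with $\tilde EL\cong L'$.*

*Proof.* Suppose first that $L,L'$ are simple and $\operatorname{Hom}(E_iL,L')=\operatorname{Hom}(L,F_iL')\ne0$. Exactness gives $\varepsilon(L')\le\varepsilon(L)-1$ and $\varphi(L')\ge\varphi(L)+1$. The eigenvalues in (7) for $L'$ and $L$ differ by $2$, so
$$\varepsilon(L')=\varepsilon(L)-1,\qquad\varphi(L')=\varphi(L)+1.\tag{9}$$

Call a simple module $L$ *good* if $f_i^{(\varphi(L))}[L]$ is the class of a simple module $S(L)$. Let $L$ be good, with $\varepsilon(L)=m>0$ and $\varphi(L)=k$.

*Upper bound.* Since $f_i^{k+1}[L]=0$ and $[e_i,f_i][L]=(k-m)[L]$, the $\mathfrak{sl}_2$ relations give
$$f_i^{(k+1)}[E_iL]=m\,f_i^{(k)}[L]=m\,[S(L)].\tag{10}$$
For any simple $X$, the class $f_i^{(k+1)}[X]$ is a combination of simple classes with nonnegative integer coefficients. It is nonzero exactly when $\varphi(X)>k$. So $E_iL$ has at most $m$ composition factors with $\varphi>k$, counted with multiplicity.

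*Lower bound.* By Proposition 2, $\eta^{m-1}E_iL\ne0$. Let $L'$ be a simple quotient of this module; it is killed by $\eta$. The maps induced by $\eta$,
$$E_iL/\eta E_iL\twoheadrightarrow\eta E_iL/\eta^2E_iL\twoheadrightarrow\cdots\twoheadrightarrow\eta^{m-1}E_iL/\eta^mE_iL,$$
show that $L'$ is a quotient of each of these $m$ layers. In particular it is a quotient of $E_iL$, so $\varphi(L')=k+1$ by (9).

The two bounds agree. Thus $L'$ occurs exactly once in each of these layers and $m$ times in all. Every other composition factor has $\varphi\le k$, hence $\varepsilon\le m-2$ by (7).

By (9), every simple quotient of $E_iL$ is therefore isomorphic to $L'$. The head is killed by $\eta$, so it is a quotient of the first layer. It follows that the head is $L'$, and (8) holds. Moreover, (10) now shows that $L'$ is good, with $S(L')=S(L)$.

We next show, by induction on $\varphi(X)$, that every simple $X$ is good and satisfies $X\cong\tilde E^{\varphi(X)}S(X)$. This is trivial if $\varphi(X)=0$. Otherwise, choose a simple submodule $L\subset F_iX$. Then $X$ is a quotient of $E_iL$, and $\varphi(L)=\varphi(X)-1$ by (9). So $L$ is good by induction. The argument above shows that $X\cong\tilde EL$ is good, with $S(X)=S(L)$, which completes the induction.

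Thus $L$ is determined by $\varphi(L)$ and $S(L)$. Both are determined by $\tilde EL$, so $\tilde E$ is injective. Finally, $\operatorname{Hom}(L,F_iL')=\operatorname{Hom}(E_iL,L')$ has dimension $1$ if $\tilde EL\cong L'$, and is zero otherwise. This gives the assertion on socles. ∎

## 6. Identifying the crystal

Consider a basis $(v_\lambda)$ of $\mathcal F$ indexed by $l$-partitions. Suppose we are given integers $\varepsilon(\lambda)\ge0$ and an injective map $\tilde e$, defined on the $\lambda$ with $\varepsilon(\lambda)>0$, that lowers $\varepsilon$ by $1$. Call these data *adapted* if:

* **(a)** $v_\lambda-\lambda$ is a combination of $l$-partitions $\mu$ with $|\mu|=|\lambda|$ and $z(\mu)>z(\lambda)$;
* **(b)** $e_iv_\lambda=0$ if $\varepsilon(\lambda)=0$, and $e_iv_\lambda\in m\,v_{\tilde e\lambda}+\ker e_i^{m-1}$ if $\varepsilon(\lambda)=m>0$.

**Lemma 4.** *Any two adapted triples $(v,\varepsilon,\tilde e)$ and $(v',\varepsilon',\tilde e')$ have $\varepsilon=\varepsilon'$ and $\tilde e=\tilde e'$.*

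*Proof.* If $\varepsilon(\lambda)=m$, then (b) gives $e_i^mv_\lambda=m!\,v_{\tilde e^m\lambda}$ and $e_i^{m+1}v_\lambda=0$. Hence $\ker e_i^k$ is spanned by the $v_\lambda$ with $\varepsilon(\lambda)<k$. Indeed, a combination in which the largest value of $\varepsilon$ is $m$ is not killed by $e_i^m$, since $\tilde e$ is injective. The same holds for $v'$.

By (a), we can write
$$v_\lambda=v'_\lambda+\sum_{z(\mu)>z(\lambda)}a_\mu v'_\mu.$$
Every term that occurs has $\varepsilon'\le\varepsilon(\lambda)$. In particular $\varepsilon'(\lambda)\le\varepsilon(\lambda)$, and by symmetry $\varepsilon=\varepsilon'$.

Now let $m=\varepsilon(\lambda)>0$. Applying $e_i/m$ gives
$$v_{\tilde e\lambda}\equiv v'_{\tilde e'\lambda}+\sum_{\varepsilon(\mu)=m}a_\mu v'_{\tilde e'\mu}\pmod{\ker e_i^{m-1}}.$$
Since $\tilde e'$ is injective, $v'_{\tilde e'\lambda}$ occurs in $v_{\tilde e\lambda}$ with coefficient $1$. So if $\tilde e'\lambda\ne\tilde e\lambda$, then $z(\tilde e'\lambda)>z(\tilde e\lambda)$. By symmetry the opposite inequality also holds, a contradiction. ∎

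*Proof of the Theorem.* By (2) and Proposition 3, the classes $[L(\lambda)]$, with $\varepsilon$ and $\tilde E$, are adapted. We construct a second adapted basis, with the combinatorial data $\varepsilon_i,\tilde e_i$ of §1. It is the cup basis of [FK].

Regard the $i$-word of $\lambda$ as a pure tensor. In each pair of positions that cancel each other, replace $R\otimes A$ by the $\mathfrak{sl}_2$-invariant vector $R\otimes A-A\otimes R$. Call the result $v_\lambda$. Changing $RA$ to $AR$ replaces a box by one with larger $z$, so (a) holds.

To check (b), we may omit the invariant factors. Then $v_\lambda=A^kR^m$ with $m=\varepsilon_i(\lambda)$. This is killed by $e_i$ if $m=0$. Otherwise
$$e_i(A^kR^m)=\sum_{j=0}^{m-1}A^kR^jAR^{m-1-j}.$$
The term with $j=0$ is $v_{\tilde e_i\lambda}$, because $\lambda$ and $\tilde e_i\lambda$ have the same cancelled pairs. Consecutive terms differ by $A^kR^j(RA-AR)R^{m-2-j}$, which is killed by $e_i^{m-1}$. This proves (b).

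Lemma 4 now gives $\varepsilon(L(\lambda))=\varepsilon_i(\lambda)$ and $\operatorname{head}E_iL(\lambda)\cong L(\tilde e_i\lambda)$. By (7), $\varphi(L(\lambda))=\varphi_i(\lambda)$. The last assertion of Proposition 3 then gives $\operatorname{soc}F_iL(\lambda)\cong L(\tilde f_i\lambda)$. ∎

## 7. Agreement with Shan's definition of $E_i$ and $F_i$

Shan decomposes $\mathcal O_n$ by the generalized eigenvalues of a polynomial $D_n(X)$ with coefficients in the centre of $\mathcal O_n$. By definition, $D_n(X)$ acts on $\mathrm{KZ}(M)$ as $C_n(X)=\prod_k(X-J_k)$, where the $J_k$ are the Jucys–Murphy elements of the cyclotomic Hecke algebra. Her $E_i$ and $F_i$ are the components of $E$ and $F$ that respectively divide and multiply the eigenvalue by $X-q^i$.

Since $\Delta(\lambda)$ is indecomposable, her decomposition and her functors coincide with ours as soon as
$$C_n(X)\text{ acts on }\mathrm{KZ}(\Delta(\lambda))\text{ by }\prod_{u\in\lambda}\bigl(X-q^{\operatorname{ct}(u)}\bigr).\tag{11}$$

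This follows from the usual deformation argument, which is also used in [Sh]. Replace $(c,g)$ by $(\theta c,\theta g)$ with $\theta\in\mathbb C$. By [GGOR, §5.2], the modules $\mathrm{KZ}(\Delta(\lambda))$ form a holomorphic family of representations of the Hecke algebras with relations
$$(T_j+1)(T_j-q_\theta)=0\quad(j\ge1),\qquad \prod_p(T_0-Q_p)=0,$$
where
$$q_\theta=\exp(2\pi\sqrt{-1}\,\theta c),\qquad Q_p=\zeta^{p-1}\exp\bigl(2\pi\sqrt{-1}\,\theta g(\zeta^{p-1})/l\bigr).$$

At $\theta=0$ this is the $W_n$-module $\lambda$, with $T_0=t_1$ and $T_j=-r_j$. (This sign is the reason for our labelling of rows.) For small $\theta$ the Hecke algebra is semisimple. By continuity of characters, the representation is then the seminormal representation labelled by $\lambda$ [AK]. On it $C_n(X)$ is the scalar
$$\prod_{u\in\lambda}\bigl(X-Q_{p(u)}\,q_\theta^{\,\text{column}(u)-\text{row}(u)}\bigr),$$
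where $p(u)$ is the component of $u$. By analytic continuation this holds for all $\theta$. At $\theta=1$ we have $q_\theta=q$ and $Q_p=q^{s_p}$, which gives (11).
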